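\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newenvironment{rems}{\vspace{3mm}\noindent{\bf Remarks.}}{\vspace{3mm}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\ov}{\overline}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{Optimally convergent series for the Weierstrass zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk expressed the Weierstrass zeta-function through two lattice sums
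with Gaussian weights. We show that one sum suffices, and we find for every
lattice the fastest possible decay of the weights. For lattices with complex
multiplication it is faster than any Gaussian. For all other lattices the two
Gaussian sums cannot be accelerated simultaneously.
\end{abstract}

\maketitle

\section{Formulas}

This section contains the statements and the construction of the series.
The proof that they cannot be improved occupies Section 2.

\subsection{Weierstrass zeta-function}

Let $L\subset\C$ be a lattice. By homogeneity we may assume that $\C/L$ has
area $1$. Put $E(x,y)=\Im(\ov xy)$ and $\e(t)=\exp(2\pi it)$. Hecke's
modification of the Weierstrass zeta-function is
$$Z(x,L)=\zeta(x,L)-c_Lx-\pi\ov x,$$
where $c_L$ is the unique constant making $Z$ periodic. Polishchuk
\cite[Thm.~1]{P1} proved that
\begin{equation}\label{gauss}
Z(x,L)=\sum_{\om\in L}\frac{e^{-\pi|\om+x|^2}}{\om+x}
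-\sum_{\om\in L-0}\frac{e^{-\pi|\om|^2}}{\om}\,\e(E(\om,x)).
\end{equation}
He later extended this to Eisenstein series \cite{P2} and to all
Eisenstein--Kronecker numbers \cite[Thm.~C]{P3}. These formulas, like the
classical ones in \cite[Ch.~VIII]{W}, consist of two sums with the same
Gaussian decay. Ewald's splitting parameter \cite{Ew} accelerates one sum
only at the expense of the other.

Let $\La=\{|\om|^2:\om\in L-0\}$. By an {\it expansion} for $L$ we mean a
bounded measurable function $\ph$ on $[0,\infty)$ and a function $\psi$ on
$\La$, both $O(e^{-cr})$ for some $c>0$, such that for almost all $x$
\begin{equation}\label{exp}
Z(x,L)=\sum_{\om\in L}\frac{\ph(|\om+x|^2)}{\om+x}
-\sum_{\om\in L-0}\frac{\psi(|\om|^2)}{\om}\,\e(E(\om,x)).
\end{equation}
For $\alpha,\beta>0$ we say that it has {\it rates} $(\alpha,\beta)$ if
$|\ph(r)|\le e^{-(\pi\alpha+o(1))r}$ and
$|\psi(r)|\le e^{-(\pi\beta+o(1))r}$ as $r\to\infty$. Thus (\ref{gauss}) has
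rates $(1,1)$.

The possible decay is governed by the number $n(r)$ of {\it distinct}
elements of $\La$ in $(0,r]$. Recall that $L$ has complex multiplication (CM)
if and only if $|\om|^2$ is proportional to an integral quadratic form on $L$.
In this case Bernays' theorem \cite{Be} states that
$$n(r)\sim\kappa r/\sqrt{\log r}$$
for some $\kappa=\kappa(L)>0$. For $L=\Z[i]$ this is the Landau--Ramanujan
constant $0.7642\ldots$. If $L$ has no CM, then $n(r)\sim Dr$
(Lemma \ref{count}). Here $D=\pi/2$ if no two nonzero vectors of $L$ are
orthogonal. Otherwise
$$D=\frac\pi2\Bigl(1-\frac1{2[L:L\cap\rho L]}\Bigr),$$
where $\rho$ is the reflection in the line spanned by one of two such
vectors. In particular, $D\ge\pi/4$.

Put $t_j=\frac{2}{\pi\kappa}j(\log j)^{3/2}$ in the CM case, and define
$$G(w)=A(w)\prod_{\la\in\La}\Bigl(1-\frac{w^2}{\la^2}\Bigr),\qquad
A(w)=\begin{cases}\prod_{j\ge2}(1-w/t_j)&\text{if $L$ has CM,}\\
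e^{-\pi Dw}&\text{otherwise.}\end{cases}$$
For a bounded measurable $\ph$ with $\ph(r)=O(\exp(-r^{2/3}))$ we set
\begin{equation}\label{star}
\ph^*(w)=1-2\pi\sqrt w\int_0^\infty\ph(t^2)J_1(2\pi t\sqrt w)\,dt,
\end{equation}
where $J_1$ is the Bessel function. Since $J_1$ is odd and
$|J_1(z)|\le e^{|\Im z|}$, the function $\ph^*$ is entire, and $\ph^*(0)=1$.

\begin{thm}\label{main}
Let $L$ be any lattice of area $1$ and let $\ph=G^*$. Then
\begin{equation}\label{single}
Z(x,L)=\sum_{\om\in L}\frac{\ph(|\om+x|^2)}{\om+x}
\end{equation}
for all $x\in\C-L$, and
\begin{equation}\label{decay}
|\ph(r)|\le\exp\Bigl(-\bigl(\tfrac\pi2+o(1)\bigr)\frac{r^2}{n(r)}\Bigr)
\qquad(r\to\infty).
\end{equation}
In particular, if $L$ has CM, then
$|\ph(r)|\le\exp(-(\frac{\pi}{2\kappa}+o(1))\,r\sqrt{\log r})$.
\end{thm}

\begin{thm}\label{opt}
{\rm(a)} For no lattice is there an expansion with $\psi=0$ satisfying
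{\rm(\ref{decay})} with a constant larger than $\pi/2$. If $L$ has CM, this
remains true without the condition $\psi=0$.

\noindent{\rm(b)} If $L$ has no CM, then an expansion with rates
$(\alpha,\beta)$ exists if and only if $\alpha\beta\le1$ or $2D\alpha\le1$.

\noindent{\rm(c)} Suppose that $L$ has no CM and $2D\alpha>1$. If an expansion
satisfies $\ph(r)=O(e^{-\pi\alpha r})$ and $\psi(r)=O(e^{-\pi r/\alpha})$,
then $\ph(r)=e^{-\pi\alpha r}$ almost everywhere and
$\psi(r)=e^{-\pi r/\alpha}$.
\end{thm}

No Diophantine condition is imposed on $L$. Since $2D>1$, we obtain the
following dichotomy.

\begin{cor}
An expansion with both rates greater than $1$ exists if and only if $L$ has
CM. For every other lattice, {\rm(\ref{gauss})} is the only expansion in which
$\ph$ and $\psi$ are $O(e^{-\pi r})$.
\end{cor}

The proof of Theorem \ref{main} rests on three lemmas. Constants may depend on
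$L$. We use the classical estimate (see \cite{Hl}) that a fixed lattice of area
$a$ has $\pi r/a+O(r^{1/3})$ points with $|\om|^2\le r$.

\begin{lem}\label{count}
If $L$ has no CM, then $n(r)\sim Dr$ and $n(r+r^{2/5})-n(r)\sim Dr^{2/5}$.
\end{lem}

\begin{proof}
Let $b:\Sym^2L\to\R$ be the homomorphism $b(pq)=\Re(\ov pq)$. Its kernel has
rank $2$ exactly when $L$ has CM, so here the rank is at most $1$. By unique
factorization in the symmetric algebra, there is at most one pair of
orthogonal lines spanned by lattice vectors. Now
$|v|^2-|w|^2=b((v-w)(v+w))$. Hence for $v,w\in L$ the equality $|v|=|w|$
forces $w=\pm v$ or, if the pair of lines exists, $w=\pm\rho v$
(cf.\ \cite{Ku}). So $|v|^2$ is attained four times if $v\in L\cap\rho L$ lies
on neither line, and twice for all other $v\ne0$. The two lines contain
$O(\sqrt r)$ lattice vectors with $|v|^2\le r$, and $O(1)$ with
$r<|v|^2\le r+r^{2/5}$. It remains to count the points of $L$ and of
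$L\cap\rho L$.
\end{proof}

We use the symplectic Fourier transform
$\hat f(y)=\int_\C f(x)\e(E(y,x))\,dx$, which is an involution. Integration in
polar coordinates gives
\begin{equation}\label{FT}
f(x)=\frac{\ph(|x|^2)}x\quad\Longrightarrow\quad
\hat f(y)=\frac{1-\ph^*(|y|^2)}y.
\end{equation}
In particular, $\ph^*$ determines $\ph$ almost everywhere. The formula
$\int_0^\infty e^{-at^2}J_1(bt)\,dt=(1-e^{-b^2/4a})/b$ shows that
\begin{equation}\label{cg}
(e^{-\pi r/s})^*(w)=e^{-\pi sw}\qquad(\Re s>0).
\end{equation}
Letting $s\to+\infty$, we see that $1/x$ is its own Fourier transform.

\begin{lem}\label{crit}
Let $\ph$ and $\psi$ be bounded, measurable and exponentially decaying. Then
{\rm(\ref{exp})} holds almost everywhere if and only if $\psi=\ph^*$ on $\La$.
If $\ph$ is continuous, it then holds on all of $\C-L$.
\end{lem}

\begin{proof}
The Fourier series of $\sum_\om f(\om+x)$ is
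$\sum_\om\hat f(\om)\e(-E(\om,x))$. By (\ref{FT}), the right side of
(\ref{exp}) therefore has the Fourier series
$$-\sum_{\om\in L-0}\frac{1-\ph^*(|\om|^2)+\psi(|\om|^2)}{\om}\,\e(E(\om,x)).$$
By (\ref{gauss}) and (\ref{cg}), the Fourier series of $Z$ is the same with
all numerators equal to $1$. The last assertion follows by continuity.
\end{proof}

Put $d(t)=\kappa/\sqrt{\log(e+t)}$ if $L$ has CM, and $d(t)=D$ otherwise.
Thus $n(t)\sim t\,d(t)$.

\begin{lem}\label{inv}
Let $\Phi$ be entire on $\C^2$, and write $w=z_1^2+z_2^2$. Suppose that for
some $k\ge 0$ and every $\eps>0$
$$|\Phi(z)|\le C_\eps(1+|z|)^k
\Bigl(1+\exp\bigl(\pi d(|w|)(|\Im w|-\Re w+\eps|w|)\bigr)\Bigr).$$
Then the Fourier transform of the tempered distribution $\Phi|_{\R^2}$ is
smooth outside $0$. As $x\to\infty$, it and each of its derivatives are bounded
by $\exp(-(\frac\pi2+o(1))|x|^2/d(|x|^2))$.
\end{lem}

\begin{proof}
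Write $z=\xi+i\eta$ with $\xi,\eta\in\R^2$. Then
\begin{equation}\label{quad}
|\Im w|-\Re w\le2|\xi||\eta|-|\xi|^2+|\eta|^2\le2|\eta|^2.
\end{equation}
Let $|\eta|\to\infty$ and $|\xi|\le20|\eta|$. If
$|w|\ge|\eta|^2/\log|\eta|$, then $d(|w|)\sim d(|\eta|^2)$. Otherwise
$|w|=o(|\eta|^2d(|\eta|^2))$. In both cases
\begin{equation}\label{near}
\log|\Phi(z)|\le(2\pi+o(1))|\eta|^2d(|\eta|^2).
\end{equation}
In the cone $|\xi|\ge3|\eta|$, the first inequality in (\ref{quad}) and the
hypothesis with $\eps=1/5$ give $\Phi(z)=O((1+|\xi|)^k)$.

Let $\Psi=(\partial_1^2+\partial_2^2)^N\Phi$, where $2N\ge k+3$. By Cauchy's
estimates, $\Psi$ satisfies (\ref{near}) for $|\xi|\le10|\eta|$, and it is
$O((1+|\xi|)^{-3})$ for $|\xi|\ge10|\eta|$. So we may move the Fourier integral
of $\Psi$ to $\R^2+i\eta$. For the appropriate direction of $\eta$ this gives
$$|\hat\Psi(x)|\le
\exp\bigl((2\pi+o(1))|\eta|^2d(|\eta|^2)-2\pi|x||\eta|\bigr).$$
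Take $|\eta|=|x|/(2d(|x|^2))$. Since $\hat\Psi=(-4\pi^2|x|^2)^N\hat\Phi$ is
continuous, $\hat\Phi$ is continuous outside $0$ and obeys the stated bound.
For the derivatives, apply this to polynomial multiples of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that, as $R=|w|\to\infty$,
\begin{equation}\label{Gbound}
\log|G(w)|\le\pi d(R)\bigl(|\Im w|-\Re w+o(R)\bigr).
\end{equation}
Let $S(w)=\prod_\la(1-w^2/\la^2)$. For non-real $w$, integration by parts gives
\begin{equation}\label{logS}
\log|S(w)|=-\Re\int_0^\infty\frac{2w^2\,n(t)}{t(t^2-w^2)}\,dt.
\end{equation}
With $t$ in place of $n(t)$ the right side equals $\pi|\Im w|$. We have
$n(Rs)/n(R)\to s$ and $n(Rs)/n(R)\le C\max(s,\sqrt s)$. By dominated
convergence, $\log|S(Re^{i\theta})|=(\pi|\sin\theta|+o(1))n(R)$ uniformly for
$|\sin\theta|\ge\eps$. Each factor $|1-R^2e^{2i\theta}/\la^2|$ increases with
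$|\sin\theta|$. Hence $\log|S(w)|\le\pi d(R)(|\Im w|+o(R))$ in all directions.
This proves (\ref{Gbound}) if $L$ has no CM.

In the CM case $O(t(\log t)^{-3/2})$ of the $t_j$ are at most $t$, and
$\sum_{t_j>R}1/t_j\sim\pi d(R)$. Using $\log|1-z|\le-\Re z+|z|^2/2$, we get
$$\log|A(w)|\le\sum_{t_j\le R}\log\Bigl(1+\frac R{t_j}\Bigr)
+\sum_{t_j>R}\frac{R^2}{2t_j^2}-\Re w\sum_{t_j>R}\frac1{t_j}.$$
The first two sums are $O(R(\log R)^{-3/2})$, and (\ref{Gbound}) follows.

In particular, $G$ decays fast enough on the positive axis for $\ph=G^*$ to be
defined. Since $G(0)=1$, the function
$$\Phi(y)=\frac{1-G(|y|^2)}{y}
=(y_1-iy_2)\frac{1-G(y_1^2+y_2^2)}{y_1^2+y_2^2},\qquad y=y_1+iy_2,$$
is entire in $(y_1,y_2)$. By (\ref{FT}), $\hat\Phi(x)=\ph(|x|^2)/x$. So
Lemma \ref{inv} and (\ref{Gbound}) give (\ref{decay}). Applying the Fourier
transform again, we find $\ph^*=G$. As $G$ vanishes on $\La$,
Lemma \ref{crit} gives (\ref{single}).
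\end{proof}

\begin{rems}
1. The radial shape of (\ref{exp}) is no restriction if the summands are to
depend only on the elliptic curve $\C/L$. Indeed, suppose that $\ph(|x|^2)$
and $\psi(|x|^2)$ are replaced by bounded Borel functions of $x$ with Gaussian
decay, and that the identity holds for all lattices $uL$, $|u|=1$. Since
$uZ(ux,uL)=Z(x,L)$, averaging over $u$ gives an expansion with the same bounds.

\noindent
2. About $2P$ terms of (\ref{gauss}) have weight larger than $e^{-P}$. For
Theorem \ref{main} this number is at most $(2\kappa+o(1))P/\sqrt{\log P}$ in
the CM case and $(2D+o(1))P$ otherwise. So there is also a gain for every
non-CM lattice with real $j$-invariant, where $D=\pi/4$. These statements
concern the size of the terms, not the cost of evaluating $\ph$.

\noindent
3. By Lemma \ref{inv} we may differentiate (\ref{single}) termwise. For example,
$$\wp(x)=-c_L+\sum_{\om\in L}
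\frac{\ph(|\om+x|^2)-|\om+x|^2\ph'(|\om+x|^2)}{(\om+x)^2}.$$
Applying $\ov\partial$ instead, we see that $g(x)=-\ph'(|x|^2)/\pi$ satisfies
$\sum_\om g(x+u\om)=1$ for all $|u|=1$. Such functions, whose Fourier
transforms vanish on the circles through lattice points, are familiar from the
Steinhaus tiling problem \cite{Beck,KW}.
\end{rems}

\subsection{Explicit weights}

For CM lattices, arbitrarily large Gaussian rates can be reached by an
elementary formula. Integrals of complex Gaussians with prescribed zeros are a
basic tool in \cite{V}, and the enlargement of a set of norms to a periodic set
of small density appears in \cite{Sa}.

Write $|\om|^2=hQ(\om)$ with $Q$ primitive and integral. Fix $M\ge1$, and let
$B$ be the set of nonzero residues modulo $M$ taken by $Q$. Put $k=\#B+1$ and
$\de=k/(Mh)$, and define $c_0,\dots,c_{k-1}$ by
$$\sum_{j=0}^{k-1}c_jX^j=\prod_{a\in B}\frac{\e(a/M)X-1}{\e(a/M)-1}.$$

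\begin{thm}\label{explicit}
The identity {\rm(\ref{single})} holds with $\ph$ replaced by
$$\ph_M(r)=\sum_{j=0}^{k-1}c_j\int_j^{j+1}
\exp\Bigl(-\frac{\pi r}{\de(1+i(2t/k-1))}\Bigr)dt
=O\bigl(e^{-\pi r/(2\de)}\bigr).$$
The number $\de$ can be made arbitrarily small by the choice of $M$.
\end{thm}

\begin{proof}
The bound holds because $\Re\frac1{1+iu}\ge\frac12$ for $-1\le u\le1$. Since
$\sum c_j=1$, formula (\ref{cg}) gives
$$\ph_M^*(w)=e^{-\pi\de(1-i)w}\int_0^1\e\Bigl(-\frac{tw}{Mh}\Bigr)dt\cdot
\prod_{a\in B}\frac{\e((a-w/h)/M)-1}{\e(a/M)-1}.$$
For $w\in\La$ the integral vanishes if $M$ divides $w/h$, and the product
vanishes otherwise. So Lemma \ref{crit} applies. Finally, let $p$ be an odd
prime modulo which the discriminant of $Q$ is a non-residue. Then
$p\mid Q(\om)$ implies $p^2\mid Q(\om)$. If $M$ is a product of squares of
distinct such primes, then $k/M\le\prod_{p\mid M}(1-(p-1)/p^2)$. This can be
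made arbitrarily small, since the sum of $1/p$ over these primes diverges.
\end{proof}

For the hexagonal lattice, $h=2/\sqrt3$. Already $M=12$, with
$B=\{1,3,4,7,9\}$, gives a single series with weight $O(e^{-2\pi r/\sqrt3})$.
It converges faster than either series in (\ref{gauss}).

\subsection{Kronecker function and Epstein zeta-function}

By \cite[Thm.~2]{P1}, the Kronecker function coincides, up to rescaling and an
elementary exponential factor, with
$$K(x,y)=\sum_{\om\in L}\frac{e^{-\pi|\om+x|^2}}{\om+x}\,\e(-E(\om+x,y))
+\sum_{\om\in L}\frac{e^{-\pi|\om+y|^2}}{\om+y}\,\e(-E(\om,x)).$$

\begin{cor}
Let $\ph$ be as in Theorem \ref{main}. If $x,y\notin L$ and $Ny\in L$ for an
integer $N>0$, then
$$K(x,y)=\sum_{\om\in L}\frac{\ph(|\om+x|^2/N^2)}{\om+x}\,\e(-E(\om+x,y)).$$
\end{cor}

\begin{proof}
The Schwartz function $f(x)=(\ph(|x|^2/N^2)-e^{-\pi|x|^2})/x$ has Fourier
transform $(e^{-\pi|y|^2}-G(N^2|y|^2))/y$. Poisson summation gives
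$$\sum_\om f(\om+x)\e(-E(\om+x,y))=\sum_\om\hat f(\om+y)\e(-E(\om,x)),$$
and $G(N^2|\om+y|^2)=0$ for all $\om\in L$.
\end{proof}

Now consider $Z_p(x)=\sum_{\om\in L}(\om+x)^{-1}|\om+x|^{-2p}$ for $x\notin L$,
continued from $\Re p>1/2$ to an entire function of $p$. One has $Z_0=Z$.
Remark 2 in \cite[\S1.1]{P1} asks for an analogue of (\ref{gauss}) for all $p$.
An answer with two sums of incomplete gamma-functions is contained in
\cite[Ch.~VIII]{W}. Here too one sum is enough.

\begin{thm}\label{epstein}
For every $p\in\C$ there is a continuous function $\ph$ on $(0,\infty)$, with
$\ph(r)-r^{-p}$ bounded near $0$, which satisfies {\rm(\ref{decay})} and
$$Z_p(x)=\sum_{\om\in L}\frac{\ph(|\om+x|^2)}{\om+x}\qquad(x\in\C-L).$$
Unless $p$ is a negative integer (when $Z_p=0$), the constant $\pi/2$ is best
possible.
\end{thm}

\begin{proof}
We prove existence here and optimality in \S\ref{sec-a}. The distribution
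$u_p=x^{-1}|x|^{-2p}$ continues meromorphically from $\Re p<1/2$. Its poles are
simple and lie at the positive integers, with residues supported at $0$. At a
pole we let $u_p$ be the constant term of the Laurent expansion. Outside $0$ we
have $\hat u_p(y)=m(|y|^2)/y$, where
$$m(w)=\pi^{2p}\frac{\Gamma(1-p)}{\Gamma(1+p)}\,w^p,$$
except that $m(w)=w^p(a_0+a_1\log w)$ with $a_1\neq0$ at the poles. Consider
the periodic distribution
\begin{equation}\label{per}
\sum_{\om\in L-0}\frac{m(|\om|^2)}{\om}\,\e(-E(\om,x)).
\end{equation}
It equals $Z_p$ on $\C-L$, and near $0$ it differs from $u_p$ by a smooth
function. For $\Re p>1/2$ this is Poisson summation. It persists for all $p$:
if $\chi$ is a smooth radial cutoff equal to $1$ near $0$, the Fourier
transform of $(1-\chi)u_p$ is, outside $0$, entire in $p$ and rapidly
decreasing, locally uniformly in $p$.

Choose $\eps>0$ such that $G$ has no zeros in $|w|\le\eps$, and continue $m$
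from the positive axis to $\Omega=\{|w|>\eps\}-i\R_+$. Note that
$|G(it)|\ge S(it)$ for real $t$, and $S(it)$ grows faster than any power of
$t$. So we can form the integral
$$I(w)=\frac1{2\pi i}\int_{\partial\Omega}\frac{m(z)\,dz}{G(z)(z-w)},$$
where the positively oriented boundary includes both sides of the cut. Put
$F=m-GI$ in $\Omega$ and $F=-GI$ in $|w|<\eps$. By the jump formula for Cauchy
integrals, $F$ extends to an entire function. We have
$I(w)=O(1/\dist(w,\partial\Omega))$. Averaging the subharmonic function
$\log|F|$ over unit discs, we obtain for some $k$
$$|F(w)|\le C(1+|w|)^k\Bigl(1+\max_{|z-w|\le1}|G(z)|\Bigr).$$
Subtracting a multiple of $G$, we arrange that $F(0)=0$. Then $F=m$ on $\La$,
and $F(r)-m(r)=O(|G(r)|)$ as $r\to+\infty$.

By (\ref{Gbound}), Lemma \ref{inv} applies to $\Phi(y)=F(|y|^2)/y$. By
rotational symmetry $\hat\Phi(x)=\ph(|x|^2)/x$ outside $0$, where $\ph$ is
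smooth and satisfies (\ref{decay}). The difference $\Phi-\hat u_p$ decreases
rapidly at infinity, so $\hat\Phi-u_p$ is smooth. Finally, the periodization
of $\hat\Phi$ has Fourier series (\ref{per}).
\end{proof}

\section{Optimality}

By Lemma \ref{crit}, Theorem \ref{opt} is an uncertainty principle. If
$\ph^*$ were known to decay on the whole positive axis, part (c) would be a
form of Hardy's theorem \cite{Ha}. For a given lattice we control $\ph^*$ only
on $\La$. Discrete versions of Hardy's theorem on the line were proved by
Ramos and Sousa \cite{RS} and, with the sharp density, by Lysen \cite{Ly},
building on \cite{KNS}. They require the squares of the nodes to have bounded
gaps. This fails for $\La$ if $L$ has CM or is extremely close to a sequence of
CM lattices, so we argue differently.

\subsection{The constant $\pi/2$}\label{sec-a}

\begin{proof}[Proof of Theorem \ref{opt}(a)]
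Suppose that $|\ph(r)|\le C\exp(-cr/d(r))$. We must show that $c\le\pi/2$. Put
$f=\ph^*$ and $v=|\Im\sqrt w|$. By (\ref{star}),
$$|f(w)|\le1+C|w|^{1/2}\int_0^\infty\exp\bigl(2\pi tv-ct^2/d(t^2)\bigr)dt.$$
As $v\to\infty$, the range $t\le v/\log v$ contributes $\exp(o(n(v^2)))$. In
the remaining range $d(t^2)\le(1+o(1))d(v^2)$, and completing the square gives
the bound $\exp((\pi^2/c+o(1))n(v^2))$. Since $v^2=(|w|-\Re w)/2$, for large
$w$ and large real $y$ we get
\begin{equation}\label{growth}
\log|f(w)|\le Cn(|w|),\qquad
\log|f(\pm iy)|\le\Bigl(\frac{\pi^2}{2c}+o(1)\Bigr)n(y).
\end{equation}

Carleman's formula \cite[\S3.7]{T} applies to any $f\not\equiv0$ holomorphic on
$\{\Re w\ge0,\ |w|\ge1\}$. It states that the zeros $z$ of $f$ in this region
satisfy
\begin{align*}
\sum_{|z|<R}\Bigl(1-\frac{|z|^2}{R^2}\Bigr)\Re\frac1z
={}&\frac1{2\pi}\int_1^R\Bigl(\frac1{y^2}-\frac1{R^2}\Bigr)
\log|f(iy)f(-iy)|\,dy\\
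&+\frac1{\pi R}\int_{-\pi/2}^{\pi/2}\log|f(Re^{i\theta})|\cos\theta\,d\theta+O(1).
\end{align*}
Put $J(R)=\int_1^Rn(t)t^{-2}dt$, which tends to infinity. By (\ref{growth}),
the right side is at most $(\frac\pi{2c}+o(1))J(R)$. If $\psi=0$, then $f$
vanishes on $\La$, and the left side is at least
$\sum_{\la<R}1/\la-O(1)=J(R)-O(1)$. Hence $c\le\pi/2$.

Now let $L$ have CM, so that $\La\subset h\Z$, and let $\psi$ be arbitrary. We
use the minimum modulus theorem \cite[Ch.~I, Thm.~11]{Le}: if $f$ is entire,
$f(0)=1$ and $0<\eta<1$, then in $|w|\le 2R$, outside discs with sum of radii
at most $8\eta R$,
$$\log|f(w)|\ge-\Bigl(2+\log\frac{3e}{2\eta}\Bigr)\log\max_{|z|=4eR}|f(z)|.$$
With $\eta=1/\log R$, the right side is $o(R)$ in absolute value, by
(\ref{growth}).

Call $\la\in\La\cap(R/2,R]$ bad if every circle $|w-\la|=t$ with $0<t<h/2$
meets an exceptional disc. A disc of radius $s$ meets such circles for
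$O(1+s)$ values of $\la$. For each of them it covers a set of $t$ of measure
at most $\min(2s,h/2)$. So only $O(R/\log R)$ of the $\la$ are bad. For any
other $\la$ there is a circle on which $|f|\ge e^{-o(R)}$, whereas
$f(\la)=\psi(\la)$ is exponentially small. For large $R$ the minimum principle
then gives a zero of $f$ at distance less than $h/2$ from $\la$. These zeros
are distinct. Summing over dyadic ranges, we find that the left side of
Carleman's formula is at least $J(R)-O(\log\log R)$. Since
$J(R)\sim2\kappa\sqrt{\log R}$, again $c\le\pi/2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{epstein}]
Let $\ph$ be as in that theorem, with $|\ph(r)|\le\exp(-cr/d(r))$ for large
$r$. Extend $\ph(|x|^2)/x$ to the distribution $u$ for which $u-u_p$ is locally
integrable. The periodization of $u$ differs from (\ref{per}) by a locally
integrable function vanishing outside $L$, so the two are equal. Hence
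$\hat u(y)=F(|y|^2)/y$, where $F$ is entire, $F(0)=0$ and $F=m$ on $\La$.
The compactly supported part $\chi u$ contributes $O(\exp(C|w|^{1/2}))$ to $F$,
and $(1-\chi)u$ is estimated as above. So $f=F-m$ satisfies (\ref{growth}) in
the right half-plane. If $p$ is not a negative integer, then $m$ is either not
entire or equal to $1$, so $f\not\equiv0$. Carleman's formula gives
$c\le\pi/2$ as before.
\end{proof}

\subsection{Lattices without complex multiplication}

From now on $L$ has no CM. The rest of Theorem \ref{opt} follows from the next
statement.

\begin{prop}\label{hardy}
Let $0<\sigma<\pi D$. If $H$ is entire, $|H(w)|\le Ce^{\sigma(|w|+\Re w)}$ and
$H$ is bounded on $\La$, then $H$ is constant.
\end{prop}

Distinct points of $\La$ can be extremely close together. The following lemma
shows that at some scales most of them are not.

\begin{lem}\label{sep}
Let $0<\de<D$. There are a constant $C$ and arbitrarily large $T$ for which
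some set $X\subset[1,\infty)$ has the following properties:
$X\cap[1,T]\subset\La$, distinct points of $X$ are at least $T^{-4}$ apart, and
$|\#(X\cap[0,r])-\de r|\le Cr^{2/5}$ for all $r>0$.
\end{lem}

\begin{proof}
Let $b$ be as in Lemma \ref{count}, and fix a norm on $\Sym^2L\otimes\R$ with
$\|pq\|\le|p||q|$. Call $u\in\Sym^2L\simeq\Z^3$ a {\it $U$-relation} if
$\|u\|\le4U$ and $|b(u)|<U^{-3}$. Let $V_U$ be the real span of the
$U$-relations. We claim that $\dim V_U\le1$ for arbitrarily large $U$.

Suppose not. The determinant of three vectors, each a $U$-relation or a
$2U$-relation, is an integer of size $O(U^{-1})$. So it vanishes for large $U$,
and $V_U=V_{2U}=V_{4U}=\cdots$ is a fixed rational plane $V$. Apply Cramer's
rule to two independent $2^jU$-relations, written in a basis of
$V\cap\Sym^2L$. It shows that $b=O((2^jU)^{-2})$ on this basis, for all $j$.
Thus $b|_V=0$ and $L$ has CM, a contradiction.

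Take a large $U=2T$ with $\dim V_U\le1$. Call $v\in L$ {\it exceptional} if
there is $w\in L$ with $|v|^2,|w|^2\le U$ and
$0<\bigl||v|^2-|w|^2\bigr|<U^{-3}$. Then $(v-w)(v+w)$ is a nonzero
$U$-relation. Hence, if exceptional vectors exist, $V_U$ is spanned by a
product $pq$ of primitive vectors with $0<|b(pq)|<U^{-3}$. By unique
factorization, all exceptional vectors lie in
$$L'=\{v\in L:2v\in\Z p+\Z q\}.$$
As $U\to\infty$, the inequalities for $b(pq)$ force $|p||q|\to\infty$.
Therefore $E(p,q)^2=|p|^2|q|^2-b(pq)^2\to\infty$. So $k=[L:L']$ is finite for
large $U$, and $k\ge|E(p,q)|/4\to\infty$.

Put $I_r=(r,r+r^{2/5}]$. We claim that for small $\eps>0$ and $r\ge2$,
uniformly in $L'$,
\begin{equation}\label{thin}
\#\{v\in L':|v|^2\in I_r\}\le C(\eps+k^{-1/2})r^{2/5}+C_\eps r^{1/3}.
\end{equation}
Widen the annulus $|x|^2\in I_r$ by $\eta=r^{-1/6}$ on both sides. Let $g$ be
the convolution of its indicator function with a smooth nonnegative bump of
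mass $1$ and radius $\eta$. By Poisson summation, the left side of
(\ref{thin}) is at most $k^{-1}\sum_{y\in L''}|\hat g(y)|$. Here $L''$ is the
lattice dual to $L'$ under $E$, and it contains $L$ with index $k$. The usual
bound for the Fourier transform of a disc gives
$$|\hat g(y)|\le C\min\bigl(r^{2/5},\ r^{1/4}|y|^{-3/2}(1+\eta|y|)^{-2}\bigr).$$
So in each of the $k$ cosets of $L$, the points with $|y|\ge\eps$ contribute at
most $C_\eps r^{1/3}$ to the sum. The points with $|y|<\eps$ inject into the
group $L''/L\subset(\R/\Z)^2$. One of the two coordinate projections of this
group has image of order at least $\sqrt k$. Hence there are at most
$(C\eps+k^{-1/2})k$ such points. This proves (\ref{thin}).

Choose $\eps$ small and then $U$ large. By (\ref{thin}) and
Lemma \ref{count}, there is $r_0\ge2$, independent of $U$, such that for
$r\ge r_0$ the interval $I_r$ contains at least $\de r^{2/5}+1$ points of $\La$
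which are not of the form $|v|^2$ with $v$ exceptional. Put
$r_{j+1}=r_j+r_j^{2/5}$, and form $X$ by taking
$\lfloor\de r_{j+1}\rfloor-\lfloor\de r_j\rfloor$ points in each $I_{r_j}$.
If $r_{j+1}\le U$, take them among the points just found. Otherwise take
points dividing $I_{r_j}$ into equal parts.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hardy}]
We may assume that $|H(w)|\le e^{\sigma(|w|+\Re w)}$ and that $|H|\le1$ on
$\La$. In particular, $|H|\le1$ on the negative axis. Fix $\de$ with
$\sigma<\pi\de<\pi D$, take $T$ and $X$ from Lemma \ref{sep}, and put
$\ell=\log T$. All constants below are independent of $T$.

\smallskip\noindent
{\it Step 1: a bound on the positive axis.} This is an interpolation argument
in the spirit of Cartwright's theorem \cite[Ch.~10]{Bo}. Let
$S(w)=\prod_{\la\in X}(1-w^2/\la^2)$. If $\Re w\ge0$, $|w|\le2T$ and
$\dist(w,X)\ge T^{-5}$, then
\begin{equation}\label{Sest}
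\log|S(w)|=\pi\de|\Im w|+O\bigl((1+|w|)^{2/5}\ell\bigr).
\end{equation}
For $|\Im w|\ge1$ this follows from (\ref{logS}), applied to the counting
function of $X$, because $|t+w|\ge\max(t,|w|)$ and
$|t-w|\ge\max(1,|t-|w||)$. For $|\Im w|<1$ we compare $w$ with $\Re w+i$.
There are $O((1+|w|)^{2/5})$ zeros within distance $1$ of $\Re w$, and each
changes $\log|S|$ by $O(\ell)$. A zero at distance $s\ge1$ changes it by
$O(s^{-2})$, and these changes sum to $O((1+|w|)^{2/5})$. This proves
(\ref{Sest}).

Put $a=2(\pi\de-\sigma)/\pi$ and $K=\exp(1+2\sigma/a)$. Let $x\notin X$ satisfy
$1\le x\le T_1:=T/(2K)$, and set
$$W(w)=\exp\bigl(-a(w\log(w/x)-w+x)\bigr).$$
Then $W(x)=1$ and $0<W\le1$ on the positive axis. For $\Re w\ge0$,
$$\log|W(w)|\le-a\bigl(\log(|w|/x)-1\bigr)\Re w+(\pi\de-\sigma)|\Im w|.$$
Choose $R\in[Kx,2Kx]$ with $\dist(R,X)\ge T^{-5}$, and let $\Gamma$ be the
boundary of the half-disc $\{\Re w>0,\ |w|<R\}$. Since
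$\log|H(w)|\le\sigma|\Im w|+2\sigma\Re w$, we have
$|HW|\le e^{\pi\de|\Im w|}$ on $\Gamma$. The residue theorem gives
$$H(x)=\frac{S(x)}{2\pi i}\int_\Gamma\frac{H(w)W(w)\,dw}{S(w)(w-x)}
+\sum_{\la\in X,\ \la<R}\frac{H(\la)W(\la)}{S'(\la)}\cdot\frac{S(x)}{x-\la}.$$
By (\ref{Sest}), the integral is at most $\exp(Cx^{2/5}\ell)$ in absolute
value. The same bound holds for $S(x)$, $S(x)/(x-\la)$ and $1/S'(\la)$. To see
this, use (\ref{Sest}) together with the maximum principle and the residue
formula on the circles of radius $T^{-5}$ about the points of $X$. Since
$R\le T$, we have $|H(\la)|\le1$ in the sum. Therefore
\begin{equation}\label{axis}
\log|H(x)|\le C(1+x^{2/5})\ell\qquad(0\le x\le T_1),
\end{equation}
the points of $X$ being covered by continuity.

\smallskip\noindent
{\it Step 2: slow growth on some circles.} Put $\eps=\ell^{-4/5}$ and consider
the sector $0<\arg w<\pi-\eps$, $|w|<T_1$. On the side $\arg w=\pi-\eps$ we
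have $\log|H|\le\sigma\tan(\eps/2)\Im w$. On the other side we have
(\ref{axis}). On the arc $\log|H|\le2\sigma T_1$, and the harmonic measure of
the arc at $w$ is $O((|w|/T_1)^{\pi/(\pi-\eps)})$. The harmonic function
$\Re(-iw)^{2/5}$ is at least $|w|^{2/5}\cos(\pi/5)$ in the upper half-plane.
So the maximum principle gives, in the sector,
$$\log|H(w)|\le C\Bigl(\eps|w|+(1+|w|^{2/5})\ell+|w|(|w|/T_1)^{\eps/\pi}\Bigr).$$
The same holds in the conjugate sector. For $|\arg(-w)|\le\eps$ it holds by
hypothesis. At $|w|=\ell^3$ the right side is $O(\ell^{11/5})=O(|w|^{11/15})$.
Fix $\gamma$ with $11/15<\gamma<3/4$, and put
$\mu(R)=\max(1,\max_{|w|=R}\log|H(w)|)$. Since $T$ can be arbitrarily large,
$\liminf_{R\to\infty}\mu(R)/R^\gamma=0$. Consequently there are arbitrarily
large $R$ such that
\begin{equation}\label{record}
\mu(R)\le R^\gamma,\qquad \mu(t)\ge(t/R)^\gamma\mu(R)\quad(1\le t\le R).
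\end{equation}

\smallskip\noindent
{\it Step 3: conclusion.} The gaps of $\La$ in $[0,R]$ are $O(R^{1/4})$, by the
argument of Bambah and Chowla \cite{BC}. Namely, in a basis of $L$ the form is
$a_1j^2+a_2(k+a_3j)^2$. To approach $r$ from below, choose first $j$, leaving a
remainder $O(r^{1/2})$, and then $k$.

Fix a small $\eta>0$, take a large $R$ as in (\ref{record}), and put
$N=\lceil2\mu(R)\rceil$. Let $P$ be the Taylor polynomial of $H$ of degree $N$.
In $|w|\le R/2$ we have $|H-P|\le1$ and $|P|\le2^{N+1}$. For
$\eta R\le x\le R/4$ put
$$q(t)=(1-t^2)^NP(x+xt),\qquad \|q\|=\max_{[-1,1]}|q|.$$
Then $|q(t)|\le2$ if $1/2\le t^2\le1$, and also if $|t|\le 1$ and
$x+xt\in\La$. Every $t\in[-1,1]$ is within $O(R^{-3/4}/\eta)$ of a point of the
latter kind. Bernstein's inequality $|q'(t)|\le3N\|q\|/\sqrt{1-t^2}$ therefore
gives
$$\|q\|\le2+C\eta^{-1}NR^{-3/4}\|q\|.$$
Since $N=O(R^\gamma)$ and $\gamma<3/4$, we get $\|q\|\le4$ for large $R$. As
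$q(0)=P(x)$, it follows that $|H|\le5$ on $[\eta R,R/4]$.

Thus $\log|H|\le2$ on $[-R/4,R/4]$ outside $[0,\eta R]$. Consider the upper and
lower halves of the disc $|w|<R/4$. At a point with $|w|=\sqrt\eta R$, both the
semicircle and the segment $[0,\eta R]$ have harmonic measure $O(\sqrt\eta)$,
with an absolute constant. Together with (\ref{record}), this gives
$$\eta^{\gamma/2}\mu(R)\le\mu(\sqrt\eta R)\le2+C\sqrt\eta\,\mu(R).$$
Since $\gamma<1$, for small $\eta$ this bounds $\mu(R)$ along a sequence
$R\to\infty$. By Liouville's theorem, $H$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}(b),(c)]
We start with (c). Put $\sigma=\pi/(2\alpha)$, so that $\sigma<\pi D$. From
(\ref{star}) and $\ph(r)=O(e^{-\pi\alpha r})$ we get
$$|\ph^*(w)|\le C(1+|w|)^{1/2}e^{\sigma(|w|-\Re w)}.$$
By Lemma \ref{crit}, $e^{2\sigma w}\ph^*(w)$ is bounded on $\La$. Hence the
entire function $H(w)=(e^{2\sigma w}\ph^*(w)-1)/w$ satisfies the hypotheses of
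Proposition \ref{hardy} and tends to $0$ along $\La$. So $H=0$, that is,
$\ph^*(w)=e^{-\pi w/\alpha}$. By (\ref{cg}) and Lemma \ref{crit}, this
proves (c).

If $\alpha\beta\le1$, the pair $e^{-\pi\alpha r}$, $e^{-\pi r/\alpha}$ is an
expansion with rates $(\alpha,\beta)$. If $2D\alpha\le1$, Theorem \ref{main}
provides one. Conversely, suppose that an expansion has rates $(\alpha,\beta)$
with $\alpha\beta>1$ and $2D\alpha>1$. Choose $\alpha'<\alpha$ for which both
inequalities still hold. Part (c), applied to $\alpha'$, gives
$\psi(r)=e^{-\pi r/\alpha'}$. This contradicts $\beta>1/\alpha'$.
\end{proof}

\end{document}
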